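\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Err}{\mathcal E}

\title[A local limit theorem for hyperelliptic curves]{A local limit theorem for point counts of hyperelliptic curves of genus much smaller than $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurlberg and Rudnick showed that the number of points on a random hyperelliptic curve $y^2=F(x)$ of degree $d$ over $\fq$ is modelled, value by value, by a sum of $q$ independent trinomial variables. Their theorem requires $d>3q$. We prove that the model is correct in total variation for $d\ge q^{0.591}$, and that it predicts each individual probability with error $O(d^{-0.792})$, uniformly in $q$. This gives a Gaussian local limit theorem for $d\ge q^{0.631}$. The $q$ local contributions to the point count are not independent at these degrees: we show that the sharp threshold for their independence is $d\sim q/\log_2q$. The proof applies the Cauchy--Schwarz inequality successively to the irreducible factors of $F$, each time halving the number of points of $\fq$ involved.
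\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power, and let $\chi$ be the quadratic character of $\fq$, with $\chi(0)=0$. For $d\ge3$ let $\F_d$ be the set of monic square-free polynomials of degree $d$ in $\fq[T]$, so that $|\F_d|=q^d(1-1/q)$. Choose $F\in\F_d$ uniformly at random and put
\[
v(F)=\bigl(\chi(F(x))\bigr)_{x\in\fq},\qquad S=S(F)=\sum_{x\in\fq}\chi(F(x)).
\]
The smooth projective model of $y^2=F(x)$ has $q+1+S$ rational points if $d$ is odd, and $q+2+S$ if $d$ is even.

Let $X=(X_x)_{x\in\fq}$ have independent coordinates, each equal to $0$ with probability $1/(q+1)$ and to each of $\pm1$ with probability $q/(2(q+1))$. Put $\Sigma=\sum_xX_x$. Implied constants are absolute unless a subscript indicates otherwise, and $\log$ is the natural logarithm.

\subsection{Previous results}
The main theorem of Kurlberg and Rudnick \cite{KR} is that
\begin{equation}\label{eq:KR}
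\PP(S=t)=\PP(\Sigma=t)\bigl(1+O(q^{(3q-d)/2})\bigr)\qquad(t\in\Z,\ |t|\le q).
\end{equation}
This is an asymptotic formula only when $d>3q$. When $q$ and $d$ tend to infinity in an arbitrary way, they show by the method of moments that $S/\sqrt q$ converges weakly to a Gaussian. Weak convergence does not determine the probability of a single value, or even of a residue class modulo $3$.

These results have been extended to many other families \cite{BDFL,Wood,CWZ,Mei}, and recently to joint point counts over extension fields \cite{YZ}. To our knowledge, all previous asymptotic formulas for $\PP(S=t)$ in large genus require $q$ to be fixed, or $d$ to be at least a constant multiple of $q$.

For fixed genus and $q\to\infty$, Katz and Sarnak \cite{KS} found the weak limit of $S/\sqrt q$. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{BHLR} showed that the naive local form of their theorem is false for hyperelliptic curves of every genus. See \cite{MYAG} for a discussion of local conjectures in fixed genus and of the analogous problem for abelian varieties.

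\subsection{New results}
We lower the required degree by a power of $q$. For $\sigma>0$ put
\[
\kappa(\sigma)=\sigma+1-2^{-\sigma}.
\]

\begin{thm}\label{thm:TV}
For every $\sigma>0$, every odd prime power $q$ and every $d\ge3$,
\[
\sum_{t\in\Z}\bigl|\PP(S=t)-\PP(\Sigma=t)\bigr|\ll_\sigma q^{\sigma}d^{-\kappa(\sigma)}.
\]
In particular, for every $\varepsilon>0$ there is $c>0$ such that the left side is $O_\varepsilon(d^{-c})$ whenever
\[
d\ge q^{\alpha+\varepsilon},\qquad \alpha=\frac1{1+\log2}=0.5906\ldots.
\]
\end{thm}

The second assertion follows from the first because $\kappa(\sigma)/\sigma\to1+\log2$ as $\sigma\to0$. The choice $\sigma=1$ gives the simple bound $O(q/d^{3/2})$. For individual values we prove a bound that does not involve $q$.

\begin{thm}\label{thm:sup}
For every odd prime power $q$ and every $d\ge3$,
\[
\sup_{t\in\Z}\bigl|\PP(S=t)-\PP(\Sigma=t)\bigr|\ll d^{-(3-\sqrt2)/2}.
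\]
\end{thm}

\begin{cor}\label{cor:LLT}
Uniformly in $q$, $d\ge3$ and $t\in\Z$,
\[
\PP(S=t)=\frac{1-(-1)^te^{-2}}{\sqrt{2\pi q}}\,e^{-t^2/(2q)}+O\bigl(q^{-3/2}+d^{-(3-\sqrt2)/2}\bigr).
\]
The error is $o(q^{-1/2})$ if $q\to\infty$ and $d/q^{\gamma}\to\infty$, where $\gamma=1/(3-\sqrt2)=0.6306\ldots$.
\end{cor}

We also strengthen \eqref{eq:KR} in its original form, which includes the extreme values $t=\pm q$, and we find the threshold at which the character values become independent.

\begin{thm}\label{thm:vec}
For each $\varepsilon>0$ there is $c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For all integers $|t|\le q$,
\[
\PP(S=t)=\PP(\Sigma=t)\bigl(1+O(5^qq^{-d/2})\bigr).
\]
If $d\ge(2+\varepsilon)q/\log_2q$, the relative error is also $O_\varepsilon(q^{-cd})$.
\item[(b)] The sum $\sum_v|\PP(v(F)=v)-\PP(X=v)|$ is $O_\varepsilon(q^{-cd})$ if $d\ge(1+\varepsilon)q/\log_2q$. It is at least $2-2^{1-\varepsilon q}$ if $d\le(1-\varepsilon)q/\log_2q$.
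\end{enumerate}
\end{thm}

Theorem~\ref{thm:vec} is a direct application of Weil's Riemann hypothesis, in the way that GRH is used to prescribe Legendre symbols (compare \cite[Proposition 9.1]{GS}). Theorems~\ref{thm:TV} and~\ref{thm:sup} are the main results. By part (b), they cannot be proved by showing that $v(F)$ is close to $X$, which is how \eqref{eq:KR} is proved.

Convergence in total variation as $q\to\infty$ requires $d\to\infty$, because $|S|\le(d-1)\sqrt q$. We do not know whether $d\to\infty$ is sufficient, and we do not claim that $\alpha$ or $\gamma$ is optimal.

\subsection{The method}
The vector $v(F)$ is the coordinatewise product of the vectors $v(P)$ over the irreducible factors $P$ of $F$. By Weil's bound, when $P$ has large degree, every nonempty product of coordinates of $v(P)$ has very small mean. This property is called small bias. By itself it does not control the coordinate sum: a uniform sign vector conditioned to have sum divisible by $3$ has exponentially small bias (see \cite{DILV}).

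We use instead that $v(F)$ is a product of many independent vectors of small bias. Viola \cite{Vio}, following \cite{BV,Lov}, showed by a Cauchy--Schwarz induction on the degree that such products look uniform to low-degree polynomials over $\mathbb F_2$. We adapt his argument to $e^{i\theta S}$ for arbitrary real $\theta$. In our setting the quantity that decreases is the number of coordinates involved, which each factor roughly halves.

A typical $F$ has about $\log d$ irreducible factors. They reduce $q$ coordinates to about $q/d^{\log2}$, and the largest factor can handle about $d$ coordinates directly. This explains the exponent $\alpha$. For Theorem~\ref{thm:sup} we also need an anti-concentration bound for the polynomials with too few factors.

We use two standard forms of Weil's theorem.
\begin{enumerate}
\item[(W1)] If $\psi$ is a nontrivial Dirichlet character of $\fq[T]$ to a modulus of degree $k$, then $L(u,\psi)=\sum_{G\text{ monic}}\psi(G)u^{\deg G}$ is a polynomial of degree at most $k-1$ whose inverse roots have modulus at most $\sqrt q$ \cite{Ros}.
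\item[(W2)] If $f$ is a square-free polynomial of degree $k\ge1$ over a field of odd order $Q$ with quadratic character $\chi'$, then $|\sum_\xi\chi'(f(\xi))|\le(k-1)\sqrt Q$ \cite[Theorem 5.41]{LN}.
\end{enumerate}

\section{The vector of character values}

For $A\subseteq\fq$ put $\psi_A(G)=\prod_{x\in A}\chi(G(x))$. If $A\neq\emptyset$, this is a nontrivial character modulo $\prod_{x\in A}(T-x)$. Let $c_A(n)$ be the sum of $\psi_A(G)$ over the monic square-free $G$ of degree $n$ with no root in $\fq$, and let $c_A(n)=0$ for $n<0$. With $P$ running over monic irreducibles,
\begin{align*}
H_A(u):=\sum_nc_A(n)u^n&=\prod_{\deg P\ge2}\bigl(1+\psi_A(P)u^{\deg P}\bigr)\\
&=L(u,\psi_A)(1-qu^2)\prod_{\deg P=1}\frac{1-\psi_A(P)u}{1-u^2}.
\end{align*}
Each factor in the last product is $1/(1\pm u)$ or $1/(1-u^2)$.

Fix $r$ with $3/(2q)\le r<1$, and put
\[
C=(1+\sqrt q\,r)^{q+1}(1-r)^{-q}.
\]
If $A\ne\emptyset$, then by (W1) the function $H_A$ is holomorphic in $|u|<1$ and bounded by $C$ on $|u|=r$. If $A=\emptyset$, then
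\[
H_\emptyset(u)=\frac{1-qu^2}{(1-qu)(1+u)^q}.
\]
Define $\tilde c_A=c_A$ for $A\ne\emptyset$, and
\[
\tilde c_\emptyset(n)=c_\emptyset(n)-q^n(1-1/q)(1+1/q)^{-q}.
\]
By the residue theorem, $\tilde c_A(n)=\frac1{2\pi i}\oint_{|u|=r}H_A(u)u^{-n-1}\,du$ for all $A$ and all $n\in\Z$. Since $1/(qr-1)\le2\le(1+\sqrt q\,r)^{q-1}$, we get
\begin{equation}\label{eq:cA}
|\tilde c_\emptyset(n)|\le\frac{(1+qr^2)\,r^{-n}}{(qr-1)(1-r)^q},\qquad
|\tilde c_A(n)|\le Cr^{-n}\quad\text{for all }A.
\end{equation}

\begin{lem}\label{lem:roots}
The distribution of the number of roots of $F$ in $\fq$ is within $O(2^{-d})$, in $\ell^1$, of the distribution of the number of zero coordinates of $X$.
\end{lem}

\begin{proof}
Let $V\subseteq\fq$ have size $m$. The probability that $V$ is the set of roots of $F$ is $c_\emptyset(d-m)/|\F_d|$. The probability that it is the zero set of $X$ is $q^{-m}(1+1/q)^{-q}$. The difference is $\tilde c_\emptyset(d-m)/|\F_d|$, which is $O(2^{-d}(2/q)^m)$ by the first bound in \eqref{eq:cA} with $r=2/q$. Now sum over $V$, using $(1+2/q)^q\le e^2$.
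\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
Let $v\in\{0,\pm1\}^{\fq}$ have zero set $V$ of size $m$. Then
\[
\PP(X=v)=2^{m-q}q^{-m}(1+1/q)^{-q}.
\]
Put $\epsilon_x=v_x\prod_{a\in V}\chi(x-a)$ for $x\notin V$. We have $v(F)=v$ exactly when $F=G\prod_{a\in V}(T-a)$, where $G$ is square-free, has no root in $\fq$, and satisfies $\chi(G(x))=\epsilon_x$ for $x\notin V$. Expanding $\prod_{x\notin V}\frac12(1+\epsilon_x\chi(G(x)))$ gives
\begin{equation}\label{eq:pattern}
\PP(v(F)=v)-\PP(X=v)=\frac{2^{m-q}}{|\F_d|}\sum_{A\subseteq\fq\setminus V}\tilde c_A(d-m)\prod_{x\in A}\epsilon_x .
\end{equation}
By \eqref{eq:cA}, its modulus is at most $5\cdot2^qC(qr)^{m-d}\,\PP(X=v)$.

Let $p_m$ be the probability that $\Sigma=t$ and $X$ has exactly $m$ zeros. It vanishes unless $a=(q-m+t)/2$ and $b=(q-m-t)/2$ are nonnegative integers. In that case
\[
p_m=\frac{q!}{m!\,a!\,b!}\,\frac{2^{m-q}q^{-m}}{(1+1/q)^{q}},\qquad
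\frac{p_{m+2}}{p_m}=\frac{4ab}{q^2(m+1)(m+2)}\le\frac1{(m+1)(m+2)}.
\]
The least $m$ with $p_m>0$ is $0$ or $1$, so $p_m\le\PP(\Sigma=t)/m!$. Put $K=Ce^{qr}(qr)^{-d}$. Summing \eqref{eq:pattern} over the $v$ with coordinate sum $t$ gives
\begin{equation}\label{eq:rel}
|\PP(S=t)-\PP(\Sigma=t)|\le5\cdot2^qK\,\PP(\Sigma=t).
\end{equation}

For fixed $V$, Cauchy--Schwarz and Parseval in the signs $\epsilon_x$ show that the moduli of \eqref{eq:pattern} sum to at most $2^{q/2}Cr^{m-d}/|\F_d|$. Summing over $V$ gives
\begin{equation}\label{eq:vecTV}
\sum_v|\PP(v(F)=v)-\PP(X=v)|\le\tfrac32\,2^{q/2}K.
\end{equation}

The choice $r=q^{-1/2}$ gives $K=q^{-d/2}2^qe^{O(\sqrt q)}$. This proves the first claim in (a), and all the claimed upper bounds when $q$ is bounded in terms of $\varepsilon$. For large $q$ choose $r=1/(\sqrt q\log q)$. Then
\[
\log K=-\tfrac12d\log q+d\log\log q+O(q/\log q),
\]
and the remaining upper bounds follow from \eqref{eq:rel} and \eqref{eq:vecTV}.

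Finally, if $d\le(1-\varepsilon)q/\log_2q$, then $v(F)$ takes at most $2^{(1-\varepsilon)q}$ values. The vector $X$ takes each of them with probability at most $2^{-q}$. This gives the lower bound in (b).
\end{proof}

\section{Products of vectors of small bias}

A random vector $Y\in\{\pm1\}^{\fq}$ is \emph{$\beta$-biased} if $|\E\prod_{x\in A}Y_x|\le\beta$ for every nonempty $A\subseteq\fq$. Vectors are multiplied coordinatewise. The letter $U$ denotes a uniform element of $\{\pm1\}^{\fq}$, independent of everything else.

For $g\in\{0,\pm1\}^{\fq}$ let $|g|$ be the number of nonzero coordinates, and let $\langle g,y\rangle=\sum_xg_xy_x$. Then $\E e^{i\theta\langle g,U\rangle}=(\cos\theta)^{|g|}$. For a random $W\in\{\pm1\}^{\fq}$ and real numbers $\theta$ and $M>0$, define
\[
\Err(W;\theta,M)=\max_{|g|\le M}\bigl|\E e^{i\theta\langle g,W\rangle}-\E e^{i\theta\langle g,U\rangle}\bigr|.
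\]
This is nondecreasing in $M$. It is $\pi$-periodic in $\theta$, because $\langle g,y\rangle\equiv|g|\pmod2$ for every sign vector $y$.

If $Y$ is $\beta$-biased and $h\ge0$, $k\ge1$ are integers, then expanding the powers gives
\begin{equation}\label{eq:mom}
\bigl|\E\langle g,Y\rangle^h-\E\langle g,U\rangle^h\bigr|\le\beta|g|^h,\qquad
\E\langle g,U\rangle^{2k}\le\frac{(2k)!}{2^kk!}|g|^k\le(k|g|)^k.
\end{equation}

\begin{lem}\label{lem:one}
Let $n\ge16$ and let $Z$ be $q^{2-n/2}$-biased.
\begin{enumerate}
\item[(a)] For all $\theta$, we have $\Err(Z;\theta,M)\le q^{2-n/2}2^{M/2}$.
\item[(b)] If $\theta\in\pi\Z+\delta$ with $|\delta|\le1$ and $\delta^2M\le n/100$, then $\Err(Z;\theta,M)\le5\cdot2^{-n/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\beta=q^{2-n/2}$. For (a), expand
\[
e^{i\theta\langle g,y\rangle}=\prod_{g_x\ne0}(\cos\theta+ig_xy_x\sin\theta)
\]
as a multilinear polynomial in $y$. The moduli of its coefficients sum to $(|\cos\theta|+|\sin\theta|)^{|g|}\le2^{M/2}$. Each nonconstant monomial has mean zero at $U$, and mean of modulus at most $\beta$ at $Z$.

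For (b), we may assume $\theta=\delta$. Let $k=\lfloor n/8\rfloor\ge n/16$. For real $u$ we have $|e^{iu}-\sum_{h<2k}(iu)^h/h!|\le u^{2k}/(2k)!$. Together with \eqref{eq:mom} and $|g|\le q$, this gives
\[
\Err(Z;\delta,M)\le\beta\sum_{h\le2k}\frac{q^h}{h!}+\frac{2(\delta^2M/2)^k}{k!}
\le e\beta q^{2k}+2\Bigl(\frac{e\delta^2M}{2k}\Bigr)^k.
\]
The first term is at most $eq^{2-n/4}\le e\,2^{-n/8}$. The second is at most $2\cdot4^{-k}\le2\cdot2^{-n/8}$.
\end{proof}

The next lemma is the key step. Its two comparisons, with an independent copy and with a uniform vector, come from Viola's argument \cite{Vio}.

\begin{lem}[Halving]\label{lem:half}
Let $W,Y\in\{\pm1\}^{\fq}$ be independent, and let $Y$ be $\beta$-biased. For $0<\eta\le1$ and every integer $k\ge1$,
\[
\Err(WY;\theta,M)^2\le3\,\Err\Bigl(W;2\theta,\frac{1+\eta}2M\Bigr)+6\Bigl(\frac k{\eta^2M}\Bigr)^k+7\beta^2\eta^{-2k}.
\]
\end{lem}

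\begin{proof}
Fix $g$ with $|g|\le M$. Put $f(y)=e^{i\theta\langle g,y\rangle}$, $\phi=\E f(WY)$ and $\mu=\E f(U)$. Note that $\mu$ is real.

Let $Y'$ be independent of $(W,Y)$, and either uniform or distributed like $Y$. In both cases $YY'$ is $\beta^2$-biased. For every sign vector $w$,
\[
f(wY)\overline{f(wY')}=e^{2i\theta\langle g',w\rangle},\qquad g'=\tfrac12g\,(Y-Y')\in\{0,\pm1\}^{\fq}.
\]
We have $|g'|=\frac12(|g|-\langle g^2,YY'\rangle)$. By \eqref{eq:mom} and Markov's inequality,
\[
\PP\Bigl(|g'|>\frac{1+\eta}2M\Bigr)\le\PP\bigl(|\langle g^2,YY'\rangle|>\eta M\bigr)\le\Bigl(\frac k{\eta^2M}\Bigr)^k+\beta^2\eta^{-2k}=:p.
\]
Conditioning on $(Y,Y')$, we obtain
\begin{equation}\label{eq:compare}
\Bigl|\E f(WY)\overline{f(WY')}-\E f(UY)\overline{f(UY')}\Bigr|\le\Delta:=\Err\Bigl(W;2\theta,\frac{1+\eta}2M\Bigr)+2p.
\end{equation}

When $Y'$ is uniform, \eqref{eq:compare} says that $|\phi\mu-\mu^2|\le\Delta$. When $Y'$ is distributed like $Y$, Cauchy--Schwarz and \eqref{eq:compare} give
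\[
|\phi|^2\le\E_W\bigl|\E_Yf(WY)\bigr|^2\le\E_U\bigl|\E_Yf(UY)\bigr|^2+\Delta.
\]
Write $f(y)=\sum_A\hat f(A)\prod_{x\in A}y_x$, so that $\hat f(\emptyset)=\mu$ and $\sum_A|\hat f(A)|^2=1$. By Parseval,
\[
\E_U\bigl|\E_Yf(UY)\bigr|^2=\sum_A|\hat f(A)|^2\Bigl(\E\prod_{x\in A}Y_x\Bigr)^2\le\mu^2+\beta^2.
\]
Therefore
\[
|\phi-\mu|^2=(|\phi|^2-\mu^2)-2\operatorname{Re}(\phi\mu-\mu^2)\le\beta^2+3\Delta,
\]
which implies the lemma.
\end{proof}

From now on $q_0$ denotes a sufficiently large absolute constant.

\begin{lem}\label{lem:iter}
Let $q\ge q_0$, and let $j\ge0$ be an integer with $2^j\le q^{3/7}$. Let $Y_1,\dots,Y_j,Z$ be independent random sign vectors, where $Y_s$ is $q^{-2^{s+1}}$-biased. Then for every real $\theta$,
\[
\Err(Y_1\cdots Y_jZ;\theta,q)\le4\max\Bigl\{q^{-2},\ \Err(Z;2^j\theta,2q/2^j)^{1/2^j}\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the maximum on the right. Put $\eta=q^{-1/100}$ and, for $0\le s\le j$,
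\[
M_s=q\Bigl(\frac{1+\eta}2\Bigr)^s,\qquad E_s=\Err(Y_{s+1}\cdots Y_jZ;2^s\theta,M_s).
\]
Since $q\ge q_0$, we have $q/2^s\le M_s\le2q/2^s$. In particular $E_j\le\tau^{2^j}$.

For $1\le s\le j$, apply Lemma~\ref{lem:half} with $Y=Y_s$, $M=M_{s-1}$ and $k=30\cdot2^s$. Here
\[
\frac k{\eta^2M_{s-1}}\le15\cdot4^sq^{-49/50}\le15q^{6/7-49/50}\le q^{-1/10}.
\]
It follows that
\[
E_{s-1}^2\le3E_s+6q^{-3\cdot2^s}+7q^{(-4+3/5)2^s}\le3E_s+q^{-2\cdot2^s}\le3E_s+\tau^{2^s}.
\]
Thus $E_s\le4\tau^{2^s}$ implies $E_{s-1}\le\sqrt{13}\,\tau^{2^{s-1}}\le4\tau^{2^{s-1}}$. Downward induction gives $E_0\le4\tau$.
\end{proof}

\section{Polynomials of a given factorization type}

\begin{lem}\label{lem:prime}
Let $\ell\ge8$, and let $G\in\fq[T]$ be nonzero of degree at most $q^{\ell/2}$. If $P$ is uniform among the monic irreducibles of degree $\ell$ that do not divide $G$, then $v(P)$ is $q^{2-\ell/2}$-biased.
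\end{lem}

\begin{proof}
Let $\Omega\subseteq\mathbb F_{q^\ell}$ be the set of roots of these irreducibles. Its complement consists of elements of proper subfields and roots of $G$, so it has at most $3q^{\ell/2}$ elements. We may sample $P$ as the minimal polynomial of a uniform $\xi\in\Omega$.

For $x\in\fq$, the value $P(x)$ is the norm of $x-\xi$. Hence $\chi(P(x))=\chi'(x-\xi)$, where $\chi'$ is the quadratic character of $\mathbb F_{q^\ell}$. For nonempty $A\subseteq\fq$, apply (W2) over $\mathbb F_{q^\ell}$ to $\prod_{x\in A}(x-T)$. This gives
\[
\Bigl|\E\prod_{x\in A}\chi(P(x))\Bigr|\le\frac{(q-1)q^{\ell/2}+3q^{\ell/2}}{q^\ell-3q^{\ell/2}}=\frac{q+2}{q^{\ell/2}-3}\le q^{2-\ell/2}.\qedhere
\]
\end{proof}

The \emph{type} of $F$ is the partition $\lambda$ of $d$ formed by the degrees of its irreducible factors. For a partition $\lambda$, let $a_\ell$ be the number of parts equal to $\ell$, let $D=\{\ell:a_\ell>0\}$, and let $n=\max D$. Let $J$ be the largest integer $j\ge0$ such that
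\begin{enumerate}
\item[(i)] $2^j\le n^{3/4}$, and
\item[(ii)] $D$ contains elements $\ell_1<\dots<\ell_j<n$ with $\ell_s\ge2^{s+3}$ for all $s$.
\end{enumerate}
Both conditions then hold for every $0\le j\le J$. Put
\[
R=R(\lambda)=2^Jn,\qquad N=N(\lambda)=q-a_1.
\]
Note that $R\le n^{7/4}$. Roughly, $R$ is the number of coordinates that the factors of $F$ allow us to handle. Let $B_N$ denote a sum of $N$ independent uniform signs.

\begin{prop}\label{prop:type}
Let $q\ge q_0$ and $d\le4q$, and let $\lambda$ be a type that occurs in $\F_d$.
\begin{enumerate}
\item[(a)] If $R\ge q$, then $|\PP(S=t\mid\lambda)-\PP(B_N=t)|\le4q^{-2}$ for all $t\in\Z$.
\item[(b)] If $R<q$ and $a_1\le q/2$, then $\PP(S=t\mid\lambda)\ll R^{-1/2}$ for all $t\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
If $n<16$, then $R$ is bounded, so (a) is vacuous and (b) is trivial. Assume $n\ge16$, and put $\phi(\theta)=\E(e^{i\theta S}\mid\lambda)$.

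Let $0\le j\le J$, and suppose that either $j=0$ or $2^jn\le q$. In the second case (i) gives $2^{7j/3}\le2^jn\le q$. So $2^j\le q^{3/7}$ in both cases.

Fix $\ell_1,\dots,\ell_j$ as in (ii). Every $F\in\F_d$ of type $\lambda$ has exactly $a_{\ell_1}\cdots a_{\ell_j}a_n$ representations
\[
F=GP_1\cdots P_jQ
\]
with $P_s$ and $Q$ monic irreducible of degrees $\ell_s$ and $n$. We may therefore sample $F$ by choosing uniformly among all such tuples $(G,P_1,\dots,P_j,Q)$. The degrees $\ell_1,\dots,\ell_j,n$ are distinct. Hence, given $G$, the polynomials $P_1,\dots,P_j,Q$ are independent, and each is uniform among the monic irreducibles of its degree that do not divide $G$.

Condition on $G$. Since $\deg G\le4q$, Lemma~\ref{lem:prime} applies. It shows that $Z=v(Q)$ is $q^{2-n/2}$-biased, and that $Y_s=v(P_s)$ has bias at most $q^{2-2^{s+2}}\le q^{-2^{s+1}}$. Moreover
\[
S=\langle v(G),Y_1\cdots Y_jZ\rangle,\qquad |v(G)|=N.
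\]
Apply Lemma~\ref{lem:iter} and average over $G$. We obtain
\begin{equation}\label{eq:char}
|\phi(\theta)-(\cos\theta)^N|\le4\max\{q^{-2},\rho^{1/2^j}\},
\end{equation}
where $\rho$ is any upper bound for $\Err(Z;2^j\theta,2q/2^j)$ that holds for all $q^{2-n/2}$-biased $Z$.

\smallskip
(a) Here $n\ge q^{4/7}$, so we may assume $n\ge8^4$. Let $j$ be the least nonnegative integer with $2^{j+1}n>q$. Then $j\le J$, and either $j=0$ or $2^jn\le q$. Since $2q/2^j<4n$, Lemma~\ref{lem:one}(a) allows us to take
\[
\rho=q^{2-n/2}4^n\le q^{-n/4}.
\]
By (i), $\rho^{1/2^j}\le q^{-n^{1/4}/4}\le q^{-2}$. So \eqref{eq:char} is at most $4q^{-2}$ for every $\theta$, and Fourier inversion proves (a).

\smallskip
(b) Take $j=J$, and define $\delta_0$ by $2^J\delta_0=(R/(200q))^{1/2}<1$. Suppose that $\theta=\pi b/2^J+\delta$ with $b\in\Z$ and $|\delta|\le\delta_0$. Then $(2^J\delta)^2\cdot2q/2^J\le n/100$, so Lemma~\ref{lem:one}(b) allows us to take $\rho=5\cdot2^{-n/8}$. For these $\theta$, \eqref{eq:char} and (i) give
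\begin{equation}\label{eq:arcs}
|\phi(\theta)|\le|\cos\theta|^N+4q^{-2}+20\cdot2^{-n^{1/4}/8}\le|\cos\theta|^N+O(1/R).
\end{equation}

Let $\Theta=\pi b/2^J+\delta_1-\delta_2$, where $b$ is uniform in $\{0,\dots,2^{J+1}-1\}$, the variables $\delta_1,\delta_2$ are uniform in $[0,\delta_0]$, and all three are independent. For $h\in\Z$,
\[
\E e^{ih\Theta}=\mathbf 1_{2^{J+1}\mid h}\,\bigl|\E e^{ih\delta_1}\bigr|^2\ge\mathbf 1_{h=0}.
\]
Taking $h=S-t$ and averaging over $F$ gives $\PP(S=t\mid\lambda)\le\E|\phi(\Theta)|$.

The arcs of radius $\delta_0$ about the points $\pi b/2^J$ are disjoint modulo $2\pi$. So $\Theta\bmod2\pi$ has density at most $1/(2^{J+1}\delta_0)\ll\sqrt{q/R}$. By \eqref{eq:arcs} and $N\ge q/2$,
\[
\PP(S=t\mid\lambda)\ll\sqrt{\frac qR}\int_0^{2\pi}|\cos\theta|^N\,d\theta+\frac1R\ll\sqrt{\frac q{RN}}+\frac1R\ll R^{-1/2}.\qedhere
\]
\end{proof}

\section{Averaging over factorization types}

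\begin{prop}\label{prop:R}
Let $\lambda$ be the type of a uniform $F\in\F_d$. For every $\sigma>0$, uniformly in $q$,
\[
\E\,R(\lambda)^{-\sigma}\ll_\sigma d^{-\kappa(\sigma)}.
\]
\end{prop}

\begin{proof}
We begin with a standard type of estimate for cycles of random permutations; compare \cite{Ford}. For any partition $\lambda$, including the empty one, put
\[
|\lambda|=\sum_\ell\ell a_\ell,\qquad p(\lambda)=\prod_\ell\frac1{\ell^{a_\ell}a_\ell!},\qquad w_\lambda(y)=\#\{\ell\in D:\ell\ge y\}.
\]
There are at most $q^\ell/\ell$ monic irreducibles of degree $\ell$, and $|\F_d|\ge\frac23q^d$. Hence $F$ has type $\lambda$ with probability at most $\frac32p(\lambda)$.

For real $0<z\le1$, $y\ge1$ and $1\le h\le d$, we claim that
\begin{equation}\label{eq:smooth}
\Phi:=\sum_{\substack{|\lambda|=d\\ \text{parts}\le h}}p(\lambda)z^{w_\lambda(y)}\ll e^{-d/h}(y/d)^{1-z}.
\end{equation}
Multiply each term by $d=\sum_\ell\ell a_\ell$. If $\lambda'$ is obtained from $\lambda$ by removing one part $\ell$, then $\ell a_\ell\,p(\lambda)=p(\lambda')$, $w_{\lambda'}(y)\le w_\lambda(y)$ and $|\lambda'|\ge d-h$. Also $\lambda'$ determines the pair $(\lambda,\ell)$. Therefore
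\[
d\,\Phi\le e^{1-d/h}\sum_{\lambda':\ \text{parts}\le h}p(\lambda')z^{w_{\lambda'}(y)}e^{|\lambda'|/h}
=e^{1-d/h}\prod_{\ell\le h}\bigl(1+z_\ell(e^{x_\ell}-1)\bigr).
\]
Here $x_\ell=e^{\ell/h}/\ell$, and $z_\ell$ is $1$ for $\ell<y$ and $z$ for $\ell\ge y$. For $\ell\le h$ we have $e^{x_\ell}-1=1/\ell+O(1/h+1/\ell^2)$. So the product is
\[
\ll\exp\Bigl((1-z)\sum_{\ell<y}\frac1\ell+z\sum_{\ell\le h}\frac1\ell\Bigr)\ll y^{1-z}d^z,
\]
which proves \eqref{eq:smooth}.

Split the range of the largest part $n$ into the intervals $(d/2^{b+1},d/2^b]$ with $1\le2^b\le d$, and apply \eqref{eq:smooth} with $h=d/2^b$. For every $\nu>0$ this gives
\begin{equation}\label{eq:joint}
\E\bigl(n^{-\nu}z^{w_\lambda(y)}\bigr)\ll d^{-\nu}(y/d)^{1-z}\sum_{b\ge0}2^{(b+1)\nu}e^{-2^b}\ll_\nu d^{-\nu}(y/d)^{1-z}.
\end{equation}

By the definition of $J$, one of (i) and (ii) fails for $j=J+1$. If (i) fails, then $R>n^{7/4}/2$. If (ii) fails, then $w_\lambda(2^{s+3})\le j+1-s$ for some $1\le s\le j$. Indeed, otherwise we could satisfy (ii) by taking $\ell_s$ to be the $(j+2-s)$-th largest element of $D$. For this $s$ we have $J\ge w_\lambda(2^{s+3})+s-2$. With $z=2^{-\sigma}$, it follows in all cases that
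\[
R^{-\sigma}\le2^\sigma n^{-7\sigma/4}+4^\sigma\sum_{s\ge1}2^{-s\sigma}n^{-\sigma}z^{w_\lambda(2^{s+3})}.
\]
Apply \eqref{eq:joint} to each term, using it with $1$ in place of $z$ for the first. We get
\[
\E R^{-\sigma}\ll_\sigma d^{-7\sigma/4}+d^{-\sigma-(1-z)}\sum_{s\ge1}2^{-s(\sigma-(1-z))}.
\]
Since $1-z\le\sigma\log2<3\sigma/4$, the series converges and $\kappa(\sigma)=\sigma+1-z<7\sigma/4$. This proves the proposition.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:TV} and~\ref{thm:sup}]
If $d\ge4q$, then $5^qq^{-d/2}\le(5/9)^{d/4}$, and both theorems follow from Theorem~\ref{thm:vec}(a). There are only finitely many pairs $(q,d)$ with $d<4q$ and $q<q_0$. We may therefore assume that $d<4q$ and $q\ge q_0$.

Given that $X$ has $m$ zero coordinates, $\Sigma$ is distributed as $B_{q-m}$. Also $a_1$ is the number of roots of $F$ in $\fq$. So Lemma~\ref{lem:roots} gives
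\[
\sum_t\Bigl|\PP(\Sigma=t)-\sum_\lambda\PP(\lambda)\,\PP(B_{N(\lambda)}=t)\Bigr|\ll2^{-d}.
\]
It remains to average $\Delta_\lambda(t)=|\PP(S=t\mid\lambda)-\PP(B_{N(\lambda)}=t)|$ over $\lambda$.

If $R\ge q$, then $\sum_t\Delta_\lambda(t)\le4(2q+1)q^{-2}$ by Proposition~\ref{prop:type}(a). In all cases $\sum_t\Delta_\lambda(t)\le2$. Hence
\[
\sum_t|\PP(S=t)-\PP(\Sigma=t)|\ll2^{-d}+q^{-1}+\PP(R<q)\le2^{-d}+q^{-1}+q^\sigma\,\E R^{-\sigma}.
\]
Since $d<4q$, the first two terms are $\ll d^{-1}\ll_\sigma q^\sigma d^{-\kappa(\sigma)}$. Proposition~\ref{prop:R} bounds the third. This proves Theorem~\ref{thm:TV}.

If $R<q$ and $a_1\le q/2$, then $\PP(B_N=t)\ll q^{-1/2}\le R^{-1/2}$, so $\Delta_\lambda(t)\ll R^{-1/2}$ by Proposition~\ref{prop:type}(b). Also $\E a_1\le q\cdot q^{d-1}/|\F_d|\le3/2$, so $\PP(a_1>q/2)\le3/q$. Using Proposition~\ref{prop:type}(a) when $R\ge q$, we find
\[
|\PP(S=t)-\PP(\Sigma=t)|\ll2^{-d}+q^{-1}+\E R^{-1/2}\ll d^{-\kappa(1/2)}.
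\]
Since $\kappa(1/2)=(3-\sqrt2)/2$, this proves Theorem~\ref{thm:sup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLT}]
By Theorem~\ref{thm:sup}, it suffices to estimate $\PP(\Sigma=t)$. The de Moivre--Laplace theorem gives
\[
\PP(B_N=t)=\frac2{\sqrt{2\pi N}}e^{-t^2/(2N)}+O(N^{-3/2}),
\]
uniformly for $t\equiv N\pmod2$. The derivative of the main term with respect to $N$ is $O(N^{-3/2})$, uniformly in $t$.

Let $m$ be the number of zero coordinates of $X$. Then $\E m^2\le2$, so $\PP(m>q/2)\ll q^{-2}$. For $m\le q/2$, replacing $N=q-m$ by $q$ in the main term costs $O(mq^{-3/2})$. Hence
\[
\PP(\Sigma=t)=\frac{2\,\PP(m\equiv q-t\bmod2)}{\sqrt{2\pi q}}\,e^{-t^2/(2q)}+O(q^{-3/2}).
\]
Finally, since $q$ is odd,
\[
2\,\PP(m\equiv q-t\bmod 2)=1+(-1)^{q-t}\Bigl(1-\frac2{q+1}\Bigr)^q=1-(-1)^te^{-2}+O(1/q).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLR} J. Bergstr\"om, E. W. Howe, E. Lorenzo Garc\'ia and C. Ritzenthaler, \emph{Refinements of Katz--Sarnak theory for the number of points on curves over finite fields}, arXiv:2303.17825.

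\bibitem{BV} A. Bogdanov and E. Viola, \emph{Pseudorandom bits for polynomials}, SIAM J. Comput. \textbf{39} (2010), 2464--2486.

\bibitem{BDFL} A. Bucur, C. David, B. Feigon and M. Lal\'in, \emph{Statistics for traces of cyclic trigonal curves over finite fields}, Int. Math. Res. Not. (2010), 932--967.

\bibitem{CWZ} G. Cheong, M. M. Wood and A. Zaman, \emph{The distribution of points on superelliptic curves over finite fields}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1365--1375.

\bibitem{DILV} H. Derksen, P. Ivanov, C. H. Lee and E. Viola, \emph{Pseudorandomness, symmetry, smoothing: I}, arXiv:2405.13143.

\bibitem{Ford} K. Ford, \emph{Cycle type of random permutations: a toolkit}, Discrete Analysis (2022).

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.

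\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{The fluctuations in the number of points on a hyperelliptic curve over a finite field}, J. Number Theory \textbf{129} (2009), 580--587.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Lov} S. Lovett, \emph{Unconditional pseudorandom generators for low-degree polynomials}, Theory Comput. \textbf{5} (2009), 69--82.

\bibitem{MYAG} Z. Y. Ma, J. W. Yap, J. Achter and J. Gordon, \emph{On the pointwise convergence of the number of abelian varieties over $\mathbb F_p$ with fixed trace}, arXiv:2601.20824.

\bibitem{Mei} P. Meisner, \emph{Distribution of points on cyclic curves over finite fields}, arXiv:1511.07814.

\bibitem{Ros} M. Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.

\bibitem{Vio} E. Viola, \emph{The sum of $d$ small-bias generators fools polynomials of degree $d$}, Comput. Complexity \textbf{18} (2009), 209--217.

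\bibitem{Wood} M. M. Wood, \emph{The distribution of the number of points on trigonal curves over $\mathbb F_q$}, arXiv:1108.2526.

\bibitem{YZ} Y. Yao and X. Zhuang, \emph{Joint extension field point counts for superelliptic curves}, arXiv:2610.33847.

\end{thebibliography}

\end{document}
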